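\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Generating ranks of exceptional Grassmannians]{The generating rank of four exceptional Grassmannians and of the two-step flag geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\FF$ be a finite field of odd order or a number field. We prove that the Grassmannians $E_{6,3}$, $E_{7,2}$, $E_{7,6}$ and $E_{8,1}$ over $\FF$ have generating rank $351$, $912$, $1539$ and $3875$. The same method shows that the geometry of flags of dimensions $i<j$ in $\FF^n$ has generating rank $\binom ni\binom nj-\binom n{i-1}\binom n{j+1}$ if $\FF$ is a prime field, and $\binom ni\binom nj$ otherwise.
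\end{abstract}

\maketitle

\noindent Keywords: exceptional building, Grassmannian, flag geometry, generating rank, Weyl module.

\noindent AMS subject classification: Primary 51E24; Secondary 51A45, 20G41.

\section{Introduction}

A generating set is a recipe for building a point-line geometry from a few of its points, and its size bounds the dimension of every projective embedding. For the shadow spaces of spherical buildings, the natural candidate for the least size is the dimension of a Weyl module. Deciding when this value is attained is the basic problem on generating ranks; see Cooperstein's survey~\cite{Co03}.

The minuscule Grassmannians are generated by an apartment (Blok and Brouwer~\cite{BB}, Cooperstein and Shult~\cite{CS}). Symplectic and unitary Grassmannians are treated by Blok and Cooperstein~\cite{BC}, and further polar Grassmannians by Cardinali, Giuzzi and Pasini~\cite{CGP21}. For long root geometries see Cooperstein~\cite{Co98}, Blok and Pasini~\cite{BP}, De Schepper, Schillewaert and Van Maldeghem~\cite{DSV}, and Pasini~\cite{Pa}. As far as we know, every Grassmannian of type $E$ whose generating rank has been determined is minuscule or a long root geometry.

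These two kinds belong to nodes whose coefficient in the highest root is at most $2$. In this paper we settle all the other nodes of $E_6$, $E_7$ and $E_8$ with that property. Nodes are numbered as in Bourbaki~\cite{Bou}.

\begin{theorem}\label{thm:E}
Let $\FF$ be an algebraic extension of a prime field of characteristic different from $2$. Over $\FF$, the Grassmannians $E_{6,3}\cong E_{6,5}$, $E_{7,2}$, $E_{7,6}$ and $E_{8,1}$ have generating rank $351$, $912$, $1539$ and $3875$, respectively.
\end{theorem}

The method also applies to flags of two subspaces in a projective space, where the answer depends on the field. Here the point-hyperplane flags were understood over finite fields~\cite{Co98,BP,DSV}. For other non-adjacent types it was known that the flags defined over a proper subfield do not generate~\cite{CGP23}. We obtain the exact value for every pair of types.

\begin{theorem}\label{thm:A}
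Let $\FF$ be a finite field of odd order or a number field, and let $1\le i<j\le n-1$. The geometry of flags of dimensions $(i,j)$ in $\FF^n$ has generating rank
\[
\binom ni\binom nj-\binom n{i-1}\binom n{j+1}
\]
if $\FF$ is a prime field, and $\binom ni\binom nj$ if it is not.
\end{theorem}

Characteristic $2$ is not covered, and neither are the nodes with coefficient at least $3$, the first of which is $E_{6,4}$.

The plan resembles that of Blok and Cooperstein~\cite{BC}. They define a set of points recursively, so that its size follows a decomposition of the embedding module. They then prove that it generates by filling residues one after another, each new point being placed in a small residue of which most is already known. Their recursion passes to a subspace of codimension $2$, and their small residues are polar spaces and line-Grassmannians. Our recursion passes to the orthogonal complement of a root, and our small residues are flag geometries of planes. The new difficulty is that some root subgroups move points along conics, and three points of a conic do not generate it.

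In Section~\ref{sec:prelim} we introduce certain products of conics, called cubes, and study four small geometries. In Section~\ref{sec:emb} we show that the cubes generate, and we obtain the lower bounds. Section~\ref{sec:ext} contains two tools that reduce the generation of cubes to a combinatorial question. That question is answered in Section~\ref{sec:gen}, where the generating sets are constructed.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\FF$ is a field of characteristic different from $2$, with prime field $\FF_0$ and algebraic closure $\overline\FF$.

\subsection*{Generating sets and embeddings}
A \emph{subspace} of a point-line geometry $\Gamma$ is a set of points containing every line that it meets twice. The \emph{span} of a set of points is the least subspace containing it. A set \emph{generates} $\Gamma$ if its span is the whole point set, and $\mathrm{gr}(\Gamma)$ is the least size of such a set.

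Let $\epsilon$ map the points of $\Gamma$ to points of a projective space over some field, and suppose it sends each line injectively into a projective line. Preimages of projective subspaces are then subspaces. Hence
\begin{equation}\label{eq:bound}
\dim\la\epsilon(\Gamma)\ra\le \mathrm{gr}(\Gamma),
\end{equation}
where $\dim$ is the vector dimension.

\subsection*{Shadow spaces}
Let $\Phi$ be an irreducible simply laced root system with $(\alpha,\alpha)=2$ for all roots. Let $\alpha_k$ be its simple roots, $\omega_k$ its fundamental weights and $W$ its Weyl group. Let $G$ be the universal Chevalley group over $\FF$, generated by the elements $x_\alpha(t)$. For a set $\Sigma$ of roots put $G_\Sigma=\la x_{\pm\sigma}(t)\mid\sigma\in\Sigma,\ t\in\FF\ra$, and let $W_\Sigma$ be generated by the reflections in $\Sigma$.

Fix a set $J$ of nodes, and put $\lambda=\sum_{j\in J}\omega_j$ and $\Lambda=W\lambda$. For $\nu\in\Lambda$, the $\nu$-weight space $p_\nu$ of the Weyl module $V(\lambda)$ has dimension $1$. The \emph{shadow space} $\Gamma$ of type $J$ has point set $Gp_\lambda$. Its lines are the $G$-images of the sets $G_{\alpha_j}p_\lambda$ with $j\in J$, and these are projective lines of $V(\lambda)$. It is a \emph{Grassmannian} if $|J|=1$. The $p_\nu$ are the \emph{coordinate points}. Replacing $\FF$ by $\FF_0$ gives the subgeometry of \emph{rational} points.

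From now on we assume that $\lambda$ takes the value $2$ on the highest root, as it does in both theorems. Thus
\begin{equation}\label{eq:level}
|(\nu,\alpha)|\le2\qquad(\nu\in\Lambda,\ \alpha\in\Phi).
\end{equation}
We use the following fact from \cite[Lemma 1]{ABS}, valid for any set $J$ of nodes.
\begin{itemize}
\item[(W)] Two roots with the same coefficients at the nodes of $J$, not all zero, are conjugate under the group generated by the simple reflections outside $J$.
\end{itemize}
It follows that $G_\alpha p_\nu$ is a line of $\Gamma$ whenever $(\nu,\alpha)=\pm1$. More generally, let $\Sigma$ be a base of a subsystem, and suppose that some element of $W_\Sigma\nu$ takes only the values $0$ and $1$ on $\Sigma$. Then $G_\Sigma p_\nu$ is a copy of the shadow space of $\Sigma$ for the nodes with value $1$, and its lines are lines of $\Gamma$. We need four instances.
\begin{itemize}
\item $\Sigma=A_2$ and $\nu$ restricts to a root: the flags of $\PG(2,\FF)$.
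\item $\Sigma=A_3$ and $\nu$ has values $1,1,0$: the point-line flags of $\PG(3,\FF)$.
\item $\Sigma=A_4$ and $\nu$ restricts to a sum of two orthogonal roots: the flags of dimensions $(2,3)$ in $\FF^5$.
\item $\Sigma=D_4$ and $\nu$ restricts to a root: the lines of the hyperbolic quadric in $\PG(7,\FF)$.
\end{itemize}

\subsection*{Cubes, marks and slices}
Let $\nu\in\Lambda$, and let $B$ be a set of $r\ge0$ mutually orthogonal roots with $(\nu,\beta)=2$ for all $\beta\in B$. The groups $G_\beta$ commute, and $G_Bp_\nu$ is a product of $r$ conics. We call it a \emph{cube} of dimension $r$ with \emph{center} $\mu=\nu-\sum_{\beta\in B}\beta$. The center is orthogonal to $B$, and it determines $r$ because $(\mu,\mu)=(\lambda,\lambda)-2r$. The \emph{vertices} of the cube are the weights $\mu+\sum\pm\beta\in\Lambda$.

Changing signs in $B$, and changing the vertex $\nu$ accordingly, does not change the cube. When all roots in $B$ are positive we call $B$ a \emph{frame} with center $\mu$. In naming the members of a frame we identify a root with its negative. The \emph{inner points} of the cube are
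\[
\prod_{\beta\in B}x_{-\beta}(t_\beta)\,p_\nu\qquad(t_\beta\in\FF^*),
\]
with $B$ the frame, and $t_\beta$ is the \emph{parameter} on $\beta$. All other points of the cube lie in cubes of smaller dimension. The inner point with all parameters equal to $1$ is the \emph{mark} of the cube. The mark of a cube of dimension $0$ is its only point.

Let $B=B_0\uplus B_1$, and let $\Sigma$ be a base of a subsystem that contains $B_1$ and is orthogonal to $B_0$. For $g\in G_{B_0}$ we call $gG_\Sigma p_\nu$ a \emph{slice}. Its coordinate points, rational points, cubes and marks are by definition the $g$-images of those of $G_\Sigma p_\nu$. A cube of dimension $d$ of the slice lies in a cube of $\Gamma$ of dimension $|B_0|+d$.

\begin{lemma}\label{lem:split}
With $\nu$, $B$ and $\mu$ as above, each $\beta\in B$ is a sum of two roots $\delta,\delta'$ that are orthogonal to $\mu$ and to $B\setminus\{\beta\}$ and satisfy $(\nu,\delta)=(\nu,\delta')=1$.
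\end{lemma}

\begin{proof}
We may assume that $\nu=\lambda$ and that $\beta$ has least height in its orbit under the stabilizer of $\lambda$. As $\beta$ is positive and not simple, there is a simple root $\delta$ such that $\delta'=s_\delta\beta=\beta-\delta$. By minimality $s_\delta$ moves $\lambda$, so $(\lambda,\delta)=(\lambda,\delta')=1$.

Let $\beta'\in B\setminus\{\beta\}$. If $(\delta,\beta')<0$, then the root $\delta+\beta'$ violates~\eqref{eq:level}. The same holds for $\delta'$. Since $(\delta+\delta',\beta')=0$, both products vanish. Finally $(\mu,\delta)=(\nu,\delta)-(\beta,\delta)=0$, and likewise for $\delta'$.
\end{proof}

\subsection*{Four small geometries}
In the next three lemmas $\Theta$ is a geometry of flags and $S$ is a subspace of $\Theta$. As in~\cite{BP,BC}, an object is \emph{full} if all flags incident with it lie in $S$.

In the flag geometry of a plane, each side $\la e_a,e_b\ra$ of the coordinate triangle gives a conic. It consists of the flags $(u,\la u,e_c\ra)$, where $u$ is on that side and $e_c$ is the opposite vertex. The first lemma is the familiar subplane argument; compare~\cite{Co98,BP}.

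\begin{lemma}\label{lem:A2}
Let $\Theta$ be the flag geometry of $\PG(2,\FF)$. Suppose that $S$ contains the six coordinate flags and an inner point of each of two conics. Then $S=\Theta$ in each of the following cases:
\begin{itemize}
\item[(a)] $\FF=\FF_0$;
\item[(b)] $S$ contains both conics;
\item[(c)] $\FF=\FF_0(\tau)$, the two inner points are marks, and $S$ contains a point with parameter $\tau$ on one of the three conics.
\end{itemize}
\end{lemma}

\begin{proof}
A point or line that occurs in two flags of $S$ is full. So the coordinate triangle is full, and joins and meets of full objects are full. If a flag $(u,\la u,e_c\ra)$ of a conic lies in $S$, then $u$ is full. The full objects thus include a quadrangle and form a subplane, which is coordinatized by a subfield of $\FF$. In each of the three cases this subfield is $\FF$.
\end{proof}

\begin{lemma}\label{lem:A3}
Let $\Theta$ consist of the point-line flags of $\PG(3,\FF)$. If four planes without a common point are full, then $S=\Theta$.
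\end{lemma}

\begin{proof}
Take them as coordinate planes. For a point $p$, the lines $L$ with $(p,L)\in S$ form a subspace of the projective plane of lines on $p$. If $p$ is on an edge of the coordinate tetrahedron, this subspace contains two pencils, so $p$ is full. Note also that if $L$ has two full points, then $(p,L)\in S$ for all $p$ on $L$.

Let $p=\sum p_ae_a$ have no zero coordinate. For $a=2,3,4$ the line $\la p,\ p_1e_1+p_ae_a\ra$ meets two opposite edges. These three lines span the whole space, because the sum of the three vectors $p_1e_1+p_ae_a$ is $p+2p_1e_1$. Hence $p$ is full.

If only $p_a$ is zero, then the line $\la p,e_a\ra$ has the full points $e_a$ and $p+e_a$. It does not lie in the coordinate plane on $p$, so $p$ is full again.
\end{proof}

Now let $\Theta$ consist of the flags $(L,\Pi)$ of dimensions $(2,3)$ in $\FF^5$. Call $\la e_a,e_b\ra$ the \emph{edge} $ab$. Two disjoint edges $ab$ and $cd$, with remaining index $h$, give a cube of dimension $2$. Its points are the flags
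\[
[u,v]=(\la u,v\ra,\la u,v,e_h\ra)\qquad(u\text{ on }ab,\ v\text{ on }cd).
\]
Its mark is $[u_{ab},u_{cd}]$, where $u_{ab}$ is a non-coordinate point that depends only on the edge $ab$.

\begin{lemma}\label{lem:A4}
In this geometry, suppose that $S$ contains all cubes of dimension at most $1$. Then $S=\Theta$ in each of the following cases:
\begin{itemize}
\item[(a)] $S$ contains all cubes of dimension $2$;
\item[(b)] $\FF=\FF_0$, and $S$ contains all marks $[u_{ab},u_{cd}]$ with $b=a+1$.
\end{itemize}
\end{lemma}

\begin{proof}
For a point $u$ in a hyperplane $H$, let $\Theta(u,H)$ be the set of flags with $u\subset L\subset\Pi\subset H$. It is the flag geometry of a plane. Let $H_b$ be the hyperplane $x_b=0$. By Lemma~\ref{lem:A2}(b) we have $\Theta(e_a,H_b)\subseteq S$ for $a\ne b$.

For a non-coordinate point $u$ of the edge $ab$, let $H(u)$ be spanned by $u$ and the three other basis vectors, and put $Z(u)=\Theta(u,H(u))$. This is a slice. Its coordinate points lie in $S$, and its conics consist of the flags $[u,v]$.

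We claim that $Z(u)\subseteq S$ whenever $u$ is on one of the edges $12,23,34,45$. In case (a) this is Lemma~\ref{lem:A2}(b). In case (b), Lemma~\ref{lem:A2}(a) gives $Z(u)\subseteq S$ as soon as $[u,v],[u,v']\in S$ for non-coordinate points $v,v'$ of two different edges. So $Z(u_{a,a+1})\subseteq S$ for all $a$. It follows that $Z(u)\subseteq S$ for every non-coordinate point $u$ of the edge $12$ (use $u_{34},u_{45}$), of $45$ (use $u_{12},u_{23}$) and of $15$ (use $u_{23},u_{34}$). For the edges $23$ and $34$ use $u_{15}$ together with $u_{45}$ and $u_{12}$, respectively. The claim follows.

By Lemma~\ref{lem:A3} in $\FF^5/u$, a point $u$ is full if it is the intersection of four hyperplanes $H$ with $\Theta(u,H)\subseteq S$. So all points of the edges $12,23,34,45$ are full. Dually, a hyperplane spanned by four full points is full.

Consider a hyperplane given by a linear form whose support is an interval $I\subseteq\{1,\dots,5\}$. It is spanned by the $e_b$ with $b\notin I$ and by its points on the edges $\la e_a,e_{a+1}\ra$ with $a,a+1\in I$. So it is full. Finally, any point $p$ is annihilated by four independent forms of this kind. These are the forms $x_b$ with $p_b=0$, and the forms
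\[
x_a/p_a+\sum_{a<b<c}x_b-x_c/p_c
\]
for consecutive elements $a<c$ of the support of $p$. Hence every point is full.
\end{proof}

The last small geometry allows us to pass from $\FF_0$ to its algebraic extensions. Generation of orthogonal line-Grassmannians over the prime field was proved for $|\FF|=4,8,9$ in~\cite{CGP21}. The role of derivations in long root geometries goes back to Smith and V\"olklein~\cite{SV}.

\begin{lemma}\label{lem:D4}
Let $\FF$ be algebraic over $\FF_0$. The span $S$ of the rational points of $D_{4,2}(\FF)$ contains every cube of dimension $1$.
\end{lemma}

\begin{proof}
Take the form $Q(x+\xi)=\xi(x)$ on $E\oplus E^*$, with dual bases $e_0,\dots,e_3$ and $f_0,\dots,f_3$. Rational isometries preserve $S$, and $W$ is transitive on roots. So it suffices to show that
\begin{equation}\label{eq:goal}
\la e_0+\tau e_1,\ f_1-\tau f_0\ra\in S\qquad(\tau\in\FF).
\end{equation}
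The residue of a point of the quadric is generated by an apartment~\cite{BB,CS}. Hence $S$ contains every singular line that has a rational point.

For $a,c\in\FF^3$ put $x=e_0+\sum a_le_l$ and $\xi=\sum c_lf_l-(\sum c_la_l)f_0$. Let $R(a)$ be the set of all $c$ such that $c=0$ or $\la x,\xi\ra\in S$. One should read $c\in R(a)$ as ``$\sum c_l\,da_l=0$''. We have four rules.
\begin{enumerate}
\item[(i)] $R(a)$ is a linear subspace of $\FF^3$.
\item[(ii)] If $c_l=0$, then the truth of $c\in R(a)$ does not depend on $a_l$.
\item[(iii)] $c\in R(a)$ if and only if $M^{-T}c\in R(Ma)$, for $M\in\mathrm{GL}_3(\FF_0)$.
\item[(iv)] $(-2b,1,0)\in R(b,b^2,0)$ for all $b\in\FF$.
\end{enumerate}
Rule (i) holds because $S$ is a subspace. Rule (ii) holds because $\la e_l,\xi\ra\in S$ when $c_l=0$ and $c\neq0$. Rule (iii) is invariance under rational isometries.

For (iv), define a linear map $\varphi$ on $E'=\la e_0,e_1,e_2\ra$ by $e_0\mapsto f_2$, $e_1\mapsto-2f_1$, $e_2\mapsto f_0$. Here $\xi=\varphi(x)$. The form $\varphi(y)(z)$ on $E'$ is symmetric, non-degenerate and isotropic. So $U^\pm=\{y\pm\varphi(y)\mid y\in E'\}$ are orthogonal rational $3$-spaces, and $U=U^-\oplus\la e_3,f_3\ra$ carries a quadric $Q(4,\FF)$.

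The rational points of $Q(4,\FF)$ generate it. Indeed, four of them generate a grid, which is a hyperplane and so a maximal subspace~\cite{CoS}, and a fifth lies off this grid. Now $x+\xi\in U^+$ is singular and orthogonal to $U$, and its joins with the rational singular points of $U$ lie in $S$. Hence so does its join with $x-\xi\in U$. This join is $\la x,\xi\ra$, which proves (iv).

Fix $\tau$, and write $b\sim c$ if $(c,-1,0)\in R(\tau,b,0)$. We have $\tau\sim1$, and $b\sim0$ for $b\in\FF_0$, because in these cases $\xi$ is rational. Suppose that $b\sim c$ and $b'\sim c'$, and let $m\in\FF_0$. By (i)--(iii), $(c+mc',-1,-m)\in R(\tau,b,b')$, and therefore $b+mb'\sim c+mc'$. By (ii)--(iv), $R(\tau,b^2,b)$ contains $(c,0,-1)$ and $(0,-1,2b)$. So it contains $(2bc,-1,0)$, and $b^2\sim2bc$. Polarizing gives $bb'\sim bc'+b'c$.

Thus $f(\tau)\sim f'(\tau)$ for all $f\in\FF_0[X]$. Let $f$ be the minimal polynomial of $\tau$, which is separable. Then $R(\tau,0,0)$ contains $(f'(\tau),-1,0)$ and $(0,-1,0)$, with $f'(\tau)\ne0$. So it contains $(1,0,0)$, which is~\eqref{eq:goal}.
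\end{proof}

\section{Embeddings}\label{sec:emb}

We first show that the cubes generate. This is needed for the upper bounds as well as for the dimension of the Weyl embedding.

\begin{proposition}\label{prop:cubes}
The union of all cubes generates $\Gamma$.
\end{proposition}

\begin{proof}
Let $S$ be its span. We show that $x_\gamma(t)G_Bp_\nu\subseteq S$ for every cube $G_Bp_\nu$, every root $\gamma$ and every $t\in\FF$. Then $S$ is invariant under $G$, so $S=\Gamma$.

We may assume that $\pm\gamma\notin B$. Let $\mu$ be the center, let $B_0$ consist of the roots in $B$ orthogonal to $\gamma$, and put $B_1=B\setminus B_0$. After changing signs, $(\gamma,\beta)=-1$ for all $\beta\in B_1$. Applying~\eqref{eq:level} to all vertices gives
\[
|(\mu,\gamma)|+|B_1|\le2 .
\]
It suffices to find a subsystem with base $\Sigma$, orthogonal to $B_0$ and containing $B_1$ and $\gamma$, all of whose slices $gG_\Sigma p_\nu$ with $g\in G_{B_0}$ lie in $S$. Recall that $S$ contains all cubes of any slice. There are four cases.

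\emph{Case $B_1=\emptyset$.} Take $\Sigma=\{\gamma\}$. The slice is a coordinate point, a line with two coordinate points, or a conic, so it lies in $S$.

\emph{Case $B_1=\{\beta\}$ and $(\mu,\gamma)=0$.} Take $\Sigma=\{\beta,\gamma\}$. Then $\nu$ restricts to $\beta$, and Lemma~\ref{lem:A2}(b) applies.

\emph{Case $B_1=\{\beta\}$ and $(\mu,\gamma)=\pm1$.} Changing the signs of both $\beta$ and $\gamma$ if necessary, we have $(\mu,\gamma)=1$, and so $(\nu,\gamma)=0$. Write $\beta=\delta+\delta'$ as in Lemma~\ref{lem:split}. Both summands are orthogonal to $\mu$, so neither is $\pm\gamma$. We may therefore assume that $(\gamma,\delta)=0$ and $(\gamma,\delta')=-1$. Then $\Sigma=(\delta,\delta',\gamma)$ is a base of type $A_3$ on which $\nu$ has values $1,1,0$. The coordinate planes of the slice are full by Lemma~\ref{lem:A2}(b), and Lemma~\ref{lem:A3} applies.

\emph{Case $B_1=\{\beta,\beta'\}$.} Now $(\mu,\gamma)=0$. Write $\beta=\delta+\delta'$ as before. Both summands are orthogonal to $\beta'$, so neither is $\pm\gamma$, and again we may assume that $(\gamma,\delta)=0$ and $(\gamma,\delta')=-1$. Then $\Sigma=(\delta,\delta',\gamma,\beta')$ is a base of type $A_4$ on which $\nu$ restricts to $\beta+\beta'$. Lemma~\ref{lem:A4}(a) applies.
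\end{proof}

\begin{corollary}\label{cor:weyl}
The points of $\Gamma$ span $V(\lambda)$. Hence $\mathrm{gr}(\Gamma)\ge\dim V(\lambda)$.
\end{corollary}

\begin{proof}
Over $\overline\FF$ the Weyl module is spanned by the orbit of a highest weight vector~\cite[II.2.13]{Ja}. By Proposition~\ref{prop:cubes} it is then spanned by the cubes. For a suitable vertex $\nu$, any point of a cube is represented by $\prod x_{-\beta}(t_\beta)v$ with $v\in p_\nu$ and $t_\beta\in\overline\FF$. This vector has degree at most $2$ in each $t_\beta$. By interpolation it lies in the linear span of the vectors with all $t_\beta\in\{0,1,-1\}$, and these are rational. Now apply~\eqref{eq:bound}.
\end{proof}

For flags over a non-prime field there is a larger embedding, obtained by twisting one factor. For planes it is due to Thas and Van Maldeghem~\cite{TV}.

\begin{proposition}\label{prop:twist}
Let $\FF\ne\FF_0$ be a finite extension of $\FF_0$, and let $\Gamma$ consist of the flags $(A,C)$ of dimensions $(i,j)$ in $\FF^n$. Then $\mathrm{gr}(\Gamma)\ge\binom ni\binom nj$.
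\end{proposition}

\begin{proof}
Choose distinct field embeddings $\sigma,\rho\colon\FF\to\overline\FF$ and apply them to coordinates. The map $(A,C)\mapsto\bigwedge^iA^\sigma\otimes\bigwedge^jC^\rho$ sends lines injectively into projective lines.

Let $M$ be the linear span of the image, and let $X$ be an off-diagonal matrix unit, acting on exterior powers as a derivation. Then $M$ is invariant under $(1+t^\sigma X)\otimes(1+t^\rho X)$ for all $t\in\FF$. Subtracting the operators for $t$ and $-t$ shows that it is invariant under $t^\sigma X\otimes1+t^\rho\,1\otimes X$. Take $t=1$, and then some $t$ with $t^\sigma\ne t^\rho$. It follows that $X\otimes1$ and $1\otimes X$ preserve $M$.

So $M$ is a submodule for $\SL_n(\overline\FF)\times\SL_n(\overline\FF)$. This group is irreducible on $\bigwedge^i\overline\FF^n\otimes\bigwedge^j\overline\FF^n$, and~\eqref{eq:bound} gives the result.
\end{proof}

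\section{Two extension results}\label{sec:ext}

In this section $\mu$ is the center of cubes of dimension $r$, and $S$ is a subspace of $\Gamma$ containing all cubes of dimension less than $r$. All frames have center $\mu$. The first result produces new marks from old ones, and the second passes from marks to whole cubes.

Let $B_0$ be part of a frame, and fix nonzero parameters on $B_0$. If $B_0\uplus B_1$ is a frame, let $m(B_1)$ be the inner point with the fixed parameters on $B_0$ and parameter $1$ on $B_1$.

\begin{proposition}\label{prop:rules}
The following two rules hold.
\begin{itemize}
\item[(H)] Let $\beta,\beta',\beta''$ be the positive roots of an $A_2$-subsystem orthogonal to $\mu$ and $B_0$, where $B_0\cup\{\beta\}$ is a frame. If $m(\beta),m(\beta')\in S$, then $m(\beta'')\in S$.
\item[(P)] Let $\Psi$ be an $A_4$-subsystem orthogonal to $\mu$ and $B_0$, whose orthogonal pairs complete $B_0$ to frames, and let $\Sigma$ be any base of $\Psi$. If $m(\beta,\beta')\in S$ for all orthogonal pairs in $\Psi$ with $\beta\in\Sigma$, then $m(\beta,\beta')\in S$ for all orthogonal pairs in $\Psi$.
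\end{itemize}
\end{proposition}

\begin{proof}
Consider the slice given by the subsystem and by $g=\prod_{\beta\in B_0}x_{-\beta}(t_\beta)$, where the $t_\beta$ are the fixed parameters. The points named in the statement are its marks. Its coordinate points lie in $S$, and in case (P) so do its cubes of dimension $1$. Now $S$ induces a subspace on the geometry of rational points of the slice. Apply Lemma~\ref{lem:A2}(a) or Lemma~\ref{lem:A4}(b) to that geometry.
\end{proof}

\begin{proposition}\label{prop:fill}
Suppose that $S$ contains all marks with center $\mu$. Then $S$ contains all cubes with center $\mu$ in each of the following cases:
\begin{itemize}
\item[(a)] $\FF=\FF_0$;
\item[(b)] $\FF$ is algebraic over $\FF_0$, and every member $\beta$ of every frame $B$ lies in a $D_4$-subsystem orthogonal to $\mu$ and $B\setminus\{\beta\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $p$ be an inner point with frame $B$. We use induction on the number of its parameters that differ from $1$. Suppose that $t_\beta\ne1$, and keep the parameters on $B_0=B\setminus\{\beta\}$ fixed. Take the slice through $p$ given by the $A_2$-subsystem of Lemma~\ref{lem:split} in case (a), and by the $D_4$-subsystem in case (b). The point $p$ lies on a conic of this slice. The coordinate points of the slice lie in $S$, and by induction so do its marks.

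In case (a), Lemma~\ref{lem:A2}(a) gives $p\in S$. In case (b), the same lemma over $\FF_0$ shows that $S$ contains the rational points of all conics of the slice. By Proposition~\ref{prop:cubes} for $D_{4,2}(\FF_0)$, it contains all rational points of the slice. Lemma~\ref{lem:D4} now gives $p\in S$.
\end{proof}

\section{Generating sets}\label{sec:gen}

For each center $\mu$ we define a set $\cS_\mu$ of inner points of cubes with that center, and we put $\cS=\bigcup_\mu\cS_\mu$. Call a set $\cM$ of frames with center $\mu$ \emph{closed} if it obeys rules (H) and (P) with ``$m(B_1)\in S$'' read as ``$B_0\cup B_1\in\cM$''. By Proposition~\ref{prop:rules}, if a subspace contains all cubes of smaller dimension, then the frames whose marks it contains form a closed set.

\subsection*{The exceptional Grassmannians}
Let $\Gamma$ be as in Theorem~\ref{thm:E}. By the tables in~\cite{Bou}, the coset $\lambda+\mathbb Z\Phi$ has only one dominant weight of each norm up to $(\lambda,\lambda)$ that occurs in it. So $\Lambda$ consists of all vectors of norm $(\lambda,\lambda)$ in the coset.

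The centers with $r=1$ form the orbit $W\mu_1$ listed below. The frames with such a center $\mu$ are the single roots of the subsystem $\Phi_\mu$ orthogonal to $\mu$. The only further center is $\mu=0$. It occurs for $E_{7,6}$ and $E_{8,1}$, it has $r=2$, and its frames are all pairs of orthogonal roots.
\[
\begin{array}{c|c|c|c|c|c|c|c}
\Gamma&(\lambda,\lambda)&|\Lambda|&\mu_1&|W\mu_1|&\Phi_{\mu_1}&|\cS_0|&\dim V(\lambda)\\ \hline
E_{6,3}&10/3&216&\omega_6&27&D_5&-&351\\
E_{7,2}&7/2&576&\omega_7&56&E_6&-&912\\
E_{7,6}&4&756&\omega_1&126&D_6&27&1539\\
E_{8,1}&4&2160&\omega_8&240&E_7&35&3875
\end{array}
\]
In the last two rows $\mu_1$ is a root. Every root of $D_5$, $D_6$, $E_6$ or $E_7$ lies in a $D_4$-subsystem. Hence the hypothesis of Proposition~\ref{prop:fill}(b) holds for all centers.

We define the \emph{standard} frames recursively. For $r=0$ the empty frame is standard. For $r=1$ the standard frames are the simple roots of $\Phi_\mu$, with respect to $\Phi^+\cap\Phi_\mu$. For $r=2$ they are the pairs $\{\alpha,\beta\}$ with $\alpha$ simple in $\Phi$ and $\beta$ simple in $\Phi_\alpha$. (These pairs also appear in the work of Green and Xu on $2$-roots~\cite{GX}.) Let $\cS_\mu$ be the set of marks of the standard frames.

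If $\Phi$ has rank $n$, then $\Phi_\alpha$ has rank $n-1$. A standard pair arises in two ways exactly when it consists of two orthogonal simple roots of $\Phi$. So
\[
|\cS_0|=n(n-1)-\left(\binom n2-(n-1)\right)=\binom{n+1}2-1,
\]
as in the table. In the four cases $|\cS|$ is
\[
216+27\cdot5,\quad 576+56\cdot6,\quad 756+126\cdot6+27,\quad 2160+240\cdot7+35 .
\]
Thus $|\cS|=\dim V(\lambda)$.

\begin{lemma}\label{lem:closeE}
A closed set $\cM$ that contains the standard frames with center $\mu$ contains all frames with center $\mu$.
\end{lemma}

\begin{proof}
For $r=1$ use (H) and induction on the height in $\Phi_\mu$. Let $r=2$. Call a root $\alpha$ \emph{complete} if $\{\alpha,\beta\}\in\cM$ for all $\beta\in\Phi_\alpha$. The argument for $r=1$ shows that the simple roots are complete.

Suppose that all roots of a base $\Sigma$ of $\Phi$ are complete, and let $\alpha,\gamma\in\Sigma$ be adjacent. We claim that $\eta=\alpha+\gamma$ is complete. By (H), the set
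\[
Y=\{\beta\in\Phi_\eta\mid\{\eta,\beta\}\in\cM\}
\]
is invariant under its own reflections. Again by (H), it contains every root orthogonal to both $\alpha$ and $\gamma$.

The edge $\alpha\gamma$ of the diagram lies on a path with four nodes. By (P), all orthogonal pairs of the corresponding $A_4$-subsystem lie in $\cM$. In that subsystem some root is orthogonal to $\eta$ but not to $\alpha$. So $Y$ contains a root $\beta$ with $(\beta,\alpha)\ne0$.

On the irreducible system $\Phi_\eta$, the linear function $\beta\mapsto(\beta,\alpha)$ takes the values $0$ and $\pm1$ only. For a base on which it is non-negative, it is therefore the coefficient at a single node. By (W), the roots with value $1$ form one orbit under the reflections in the roots with value $0$. Hence $Y=\Phi_\eta$, which proves the claim.

It follows that all roots of $s_\gamma\Sigma$ are complete, for each $\gamma\in\Sigma$. Every base is reached by such steps, so every root is complete.
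\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $S$ be the span of $\cS$. We show by induction on $r$ that $S$ contains all cubes of dimension $r$. Assume this for smaller dimensions. By Proposition~\ref{prop:rules} and Lemma~\ref{lem:closeE}, $S$ contains all marks of dimension $r$. By Proposition~\ref{prop:fill}(b) it contains their cubes.

Proposition~\ref{prop:cubes} now gives $S=\Gamma$. So $\mathrm{gr}(\Gamma)\le\dim V(\lambda)$, and Corollary~\ref{cor:weyl} gives equality.
\end{proof}

\subsection*{The two-step flag geometries}
Let $\Gamma$ be as in Theorem~\ref{thm:A}, and write weights as vectors in $\mathbb Z^n$. The elements of $\Lambda$ have $i$ entries $2$, $j-i$ entries $1$, and all other entries $0$. A center $\mu$ has $i-r$ entries $2$ and $N=j-i+2r$ entries $1$, where $0\le r\le\min(i,n-j)$. Note that $N>2r$.

We call the $N$ positions with entry $1$ \emph{sites}, and a pair of sites an \emph{arc}. The frames with center $\mu$ are the \emph{$r$-matchings}, that is, the sets of $r$ disjoint arcs. A site on no arc of a matching is \emph{free}. Rule (H) concerns three sites outside $B_0$. Rule (P) concerns five sites outside $B_0$, listed in any order, with $\Sigma$ the four arcs that join neighbors in the list. In this form, closedness makes sense for sets of $h$-matchings for any $h$.

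Order the sites linearly. A matching is \emph{standard} if no two of its arcs cross and no free site lies between the ends of an arc. These are the classical non-crossing diagrams. Recording the right ends of the arcs identifies them with ballot sequences, so there are $\binom Nh-\binom N{h-1}$ standard $h$-matchings when $2h\le N$.

\begin{lemma}\label{lem:closeA}
Let $N>2h$. A closed set $\cM$ of $h$-matchings that contains the standard ones contains all $h$-matchings.
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. Call an arc \emph{complete} if all $h$-matchings that contain it lie in $\cM$. For a fixed arc $\beta$, the matchings $B'$ of the other $N-2$ sites with $B'\cup\{\beta\}\in\cM$ form a closed set. By induction, $\beta$ is complete once this set contains the matchings that are standard for some order of those sites.

Call an order \emph{good} if all arcs joining neighbors are complete. The given order is good, because inserting such an arc into a standard matching gives a standard matching. We shall show that in a good order, the arc $ac$ is complete for any three consecutive sites $a,b,c$. Good orders are then preserved by interchanging two neighbors. So all orders are good and all arcs are complete.

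Let $B'$ be a standard $(h-1)$-matching for the order induced on the sites other than $a$ and $c$. We must show that $B=B'\cup\{ac\}$ lies in $\cM$. This is clear if an arc of $B'$ joins neighbors of the original order. If $b$ is free, it follows from (H), since $ab$ and $bc$ are complete.

Otherwise exactly one arc of $B'$ joins neighbors of the induced order, and it contains $b$. So the arcs of $B'$ are concentric. Thus $B$ consists of two crossing arcs on four consecutive sites, surrounded by concentric arcs $x_1y_1,\dots,x_ky_k$, where $k=h-2$. It covers an interval of $2h<N$ sites. By symmetry we may assume that there is a free site $y_{k+1}$ immediately to the right of this interval. The four sites are then followed directly by $y_1,\dots,y_{k+1}$.

For $0\le l\le k$, obtain $B^{(l)}$ from $B$ by replacing $x_sy_s$ with $x_sy_{s+1}$ for all $s>l$. Then $y_{l+1}$ is free in $B^{(l)}$, and $B^{(k)}=B$. Rule (P), applied to the four sites and $y_1$, gives $B^{(0)}\in\cM$. Since $y_ly_{l+1}$ is complete, rule (H) on $x_l,y_l,y_{l+1}$ leads from $B^{(l-1)}$ to $B^{(l)}$. Hence $B\in\cM$.
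\end{proof}

If $\FF=\FF_0$, let $\cS_\mu$ be the set of marks of the standard $r$-matchings. Otherwise write $\FF=\FF_0(\tau)$. For each $h\le r$ and each standard $h$-matching $B$, choose any $r-h$ further arcs that complete $B$ to a frame. Take the inner point with parameter $1$ on $B$ and parameter $\tau$ on the further arcs, and let $\cS_\mu$ consist of these points. In the two cases
\[
|\cS_\mu|=\binom Nr-\binom N{r-1}\qquad\text{and}\qquad|\cS_\mu|=\binom Nr .
\]
The centers are exactly the weights of $\bigwedge^i\FF^n\otimes\bigwedge^j\FF^n$. The multiplicity of $\mu$ there is $\binom Nr$, and its multiplicity in $\bigwedge^{i-1}\FF^n\otimes\bigwedge^{j+1}\FF^n$ is $\binom N{r-1}$. So $|\cS|$ is the number stated in Theorem~\ref{thm:A}. For $\FF=\FF_0$ this number is $\dim V(\lambda)$, by Pieri's rule.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The lower bounds are Corollary~\ref{cor:weyl} and Proposition~\ref{prop:twist}. Let $S$ be the span of $\cS$. By Proposition~\ref{prop:cubes} it remains to show that $S$ contains all cubes. Fix a center $\mu$, and assume inductively that $S$ contains all cubes of dimension less than $r$. If $\FF=\FF_0$, then Proposition~\ref{prop:rules}, Lemma~\ref{lem:closeA} and Proposition~\ref{prop:fill}(a) complete the induction.

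Now let $\FF=\FF_0(\tau)\ne\FF_0$. Call an $h$-matching $B$ \emph{saturated} if $S$ contains every inner point with center $\mu$ whose frame contains $B$ and whose parameters on $B$ are $1$. We show by downward induction on $h\le r$ that all $h$-matchings are saturated. The case $h=0$ is what we need.

We first claim that $B$ is saturated if $S$ contains one point with parameter $1$ on $B$ and parameter $\tau$ on $r-h$ further arcs. This is trivial for $h=r$, so let $h<r$. Consider a point of $S$ with parameter $1$ on $B$ and parameter $\tau$ on some further arc $\beta$. Its frame has a free site, because $N>2r$. Any free site forms a triangle with $\beta$, and we take the corresponding $A_2$-slice through the point. The marks of this slice lie in $S$, since all $(h+1)$-matchings are saturated. By Lemma~\ref{lem:A2}(c) the whole slice lies in $S$.

We may therefore replace $\beta$ by any arc of the triangle, with any parameter, without leaving $S$. Such moves allow us to interchange a free site with any site of a further arc, and these interchanges connect all choices of the $r-h$ further arcs. So we first reach any given choice while keeping all parameters equal to $\tau$. Then we change the parameters one at a time. This proves the claim.

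By the claim and the definition of $\cS_\mu$, the standard $h$-matchings are saturated. The saturated $h$-matchings also form a closed set. Indeed, the matchings in one instance of (H) or (P) together use $2h+1$ sites, which leaves at least $2(r-h)$ others. Put $r-h$ arcs with parameter $\tau$ on the other sites, add them to $B_0$, and apply Proposition~\ref{prop:rules} and the claim. By Lemma~\ref{lem:closeA}, all $h$-matchings are saturated.
\end{proof}

\end{document}
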